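# A short proof of the direct and inverse theorem for rows of orthogonal Hermite–Padé approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosuwan and López Lagomasino proved that the denominators of a row of orthogonal Hermite–Padé approximants converge geometrically if and only if the approximated functions have a full set of system poles. They also found the exact rate and estimated the error of the approximants. We give a short, self-contained proof of all these statements. One dimension count over a fixed family of annuli yields both the inverse theorem and the sharpness of the rate. The proof also shows that their lower bound on ratios of leading coefficients of the orthonormal polynomials is unnecessary.

## 1. Introduction

### 1.1. Setting

Let $E\subset\mathbb C$ be an infinite compact set such that $\overline{\mathbb C}\setminus E$ is a simply connected domain. Let $\Phi$ map this domain conformally onto the exterior of the closed unit disk, with $\Phi(\infty)=\infty$. Put $\varphi=|\Phi|$ off $E$ and $\varphi=1$ on $E$.

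The *canonical domain of index* $r\in(1,\infty]$ is $D_r=\{z\in\mathbb C:\varphi(z)<r\}$. Let $\mathcal H(E)$ be the space of functions holomorphic near $E$. For $g\in\mathcal H(E)$, let $\rho(g)\in(1,\infty]$ be the largest $r$ such that $g$ extends holomorphically to $D_r$. We write $\|\cdot\|_K$ for the supremum norm on $K$ and $\|\cdot\|$ for the coefficient norm of a polynomial, and we set $1/\infty=0$.

Let $\mu$ be a finite positive Borel measure with infinite support contained in $E$. Let $p_n=\kappa_nz^n+\cdots$, with $\kappa_n>0$, be its orthonormal polynomials. Put

$$
[g]_n=\int g\,\overline{p_n}\,d\mu,\qquad
S_ng=\sum_{k<n}[g]_kp_k,\qquad
T_ng=g-S_ng,\qquad
s_n(w)=\int\frac{\overline{p_n(z)}}{w-z}\,d\mu(z).
$$

Our only further assumption on $\mu$ is that it belongs to the class $\mathbf{Reg}_{1,2}(E)$ of [1]:

$$
|p_n|^{1/n}\to\varphi,\qquad |s_n|^{1/n}\to1/\varphi
\qquad\text{locally uniformly in }\mathbb C\setminus E. \tag{1}
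$$

**Approximants.** Fix $F_1,\dots,F_d\in\mathcal H(E)$ and positive integers $m_1,\dots,m_d$. Put

$$
M=m_1+\dots+m_d,\qquad
V=\operatorname{span}\{z^kF_i:\ 0\le k<m_i,\ 1\le i\le d\},
$$

so that $\dim V\le M$. An $n$-th *denominator* $Q_n$ is a monic solution $q$ of

$$
\deg q\le M,\qquad [qg]_n=0\quad\text{for all }g\in V. \tag{2}
$$

One exists, since (2) imposes at most $M$ linear conditions on $M+1$ coefficients. The *orthogonal Hermite–Padé approximants* are $R_{n,i}=S_n(Q_nF_i)/Q_n$.

**System poles.** For $\xi\in\mathbb C\setminus E$ and $t\ge1$, call $g\in V$ a *$(\xi,t)$-function* if it is holomorphic near $\overline{D}_{\varphi(\xi)}$ except for a pole of exact order $t$ at $\xi$. The point $\xi$ is a *system pole of order* $\tau(\xi)$ if $\tau(\xi)$ is the largest positive integer such that $(\xi,t)$-functions exist for all $t\le\tau(\xi)$. Let $\mathcal P$ be the set of system poles. By Lemma 2 below, $\sum_{\xi\in\mathcal P}\tau(\xi)\le M$.

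For $t\le\tau(\xi)$ put

$$
\hat\rho_{\xi,t}=\max\{\rho((z-\xi)^tg):\ g\text{ is a }(\xi,t)\text{-function}\},
\qquad
\rho_{\xi,t}=\min_{1\le l\le t}\hat\rho_{\xi,l}.
$$

Here $\rho((z-\xi)^tg)$ is the index of the largest canonical domain in which $g$ is meromorphic with at most $t$ poles, so $\rho_{\xi,t}>\varphi(\xi)$. The maximum exists because functions with distinct finite values of $\rho$ are linearly independent. When $\mathcal P\ne\emptyset$, put

$$
Q_*=\prod_{\xi\in\mathcal P}(z-\xi)^{\tau(\xi)},\qquad
\theta_*=\max_{\xi\in\mathcal P}\frac{\varphi(\xi)}{\rho_{\xi,\tau(\xi)}}<1 .
$$

Finally, take the largest canonical domain in which $F_i$ is meromorphic and each pole $\xi$ of $F_i$ lies in $\mathcal P$ and has order $t_\xi\le\tau(\xi)$. Let $\rho_i^*$ be the minimum of the index of this domain and the numbers $\rho_{\xi,t_\xi}$ attached to these poles.

**Theorem.** *Assume (1). The following are equivalent.*

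**(a)** *There are exactly $M$ system poles, counted with their orders.*

**(b)** *The denominator $Q_n$ is unique for all large $n$, and there is a polynomial $Q$ of degree $M$ such that*
$$\theta:=\limsup_{n\to\infty}\|Q_n-Q\|^{1/n}<1.$$

*If they hold, then $Q=Q_*$ and $\theta=\theta_*$. Moreover, for each $i$ and every compact $K\subset D_{\rho_i^*}\setminus\mathcal P$,*

$$
\limsup_{n\to\infty}\|F_i-R_{n,i}\|_K^{1/n}\le\frac{\|\varphi\|_K}{\rho_i^*}. \tag{3}
$$

### 1.2. Previous results

For one power series, the direct statement goes back to de Montessus de Ballore [8] and the inverse statement to Gonchar [5]. Suetin [10] proved an inverse theorem for orthogonal expansions on an interval. For vectors of power series, Graves-Morris and Saff [6] proved a direct theorem. Cacoq, de la Calle Ysern and López Lagomasino [4] then introduced system poles and obtained the equivalence with the exact rate.

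Bosuwan and López Lagomasino [1, Theorem 1.2] proved the theorem above under (1) and the additional hypothesis

$$
\liminf_{n\to\infty}\kappa_{n-M}/\kappa_n>0. \tag{4}
$$

The analogues for Faber expansions [2] and multipoint interpolation [3] follow a similar plan. López Lagomasino and Zaldivar Gerpe [7] treat the inverse problem for power series through recurrence relations, combining Buslaev's theorem with successive elimination of poles. On the direct side, Wajasat and Bosuwan [12] derive Montessus-type theorems from convergence in Hausdorff content, and Supuang and Bosuwan [11] study the rate at which individual system poles are detected. I know of no proof of the full theorem other than the one in [1].

### 1.3. What is new

We prove the whole theorem without (4). Section 6 shows that this enlarges the class of admissible measures. The main contribution, however, is the simpler proof.

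| Task | In [1] | Here |
|---|---|---|
| (b) implies (a) | Incomplete Padé approximants, then recursive elimination of layers of poles | One telescoping sum of dimensions, (7) |
| $\theta\ge\theta_*$ | A separate argument on the boundary singularities of an extremal function | Read off from the same sum |
| Excluding entire functions from $V$ | Hypothesis (4) and an imported lemma on sequences | A monotone sequence that tends to zero |
| $\theta\le\theta_*$ | Residues and induction on the order of the pole | Identity (8) and Leibniz's rule |
| Error bound (3) | Re-expansion of the remainder and estimates of a double series | Partial fractions and identity (9) |

Several ingredients are borrowed. Lemma 1 is classical. Lemma 2, the idea of comparing ranks with the number of zeros of $Q$, and the interpolation step in Section 4 come from [4] and [1]. Steps 2 and 3 of Section 3 use arguments found in [1]. The splitting in Section 5 parallels the use of Hermite's formula in [3].

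All of these are proved below. The proof of the theorem relies only on linear algebra and a first course in complex analysis, including Runge's theorem.

## 2. Two elementary lemmas

Write $\operatorname{rate}x_n=\limsup_n|x_n|^{1/n}$. The rate of a sum of a fixed number of sequences is at most the largest of their rates. The rate of a product is at most the product of the rates, when these are finite. By (1) and the maximum principle,

$$
\operatorname{rate}\|p_n\|_K\le\|\varphi\|_K\qquad\text{for every compact }K\subset\mathbb C. \tag{5}
$$

**Lemma 1.** *Let $g\in\mathcal H(E)$, and let $(q_n)$ be a bounded sequence of polynomials of degree at most $M$.*

(i) *We have $\operatorname{rate}\,[g]_n=1/\rho(g)$ and $\operatorname{rate}\,[q_ng]_n\le(\operatorname{rate}\|q_n\|)/\rho(g)$.*

(ii) *If $g$ is meromorphic in $D_r$ and the compact set $K\subset D_r$ contains no pole of $g$, then*
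$$\operatorname{rate}\|T_n(q_ng)\|_K\le\|\varphi\|_K/\rho(g).$$

The bound in (ii) is allowed to exceed $1$.

*Proof.* For $1<r'<\rho(g)$, Cauchy's formula and Fubini's theorem give

$$
[g]_n=\frac1{2\pi\mathrm i}\int_{\{\varphi=r'\}}g(w)s_n(w)\,dw .
$$

Define $\rho'$ by $1/\rho'=\operatorname{rate}\,[g]_n$. By this formula and (1), $\rho'\ge\rho(g)$. By (5), the series $\sum[g]_np_n$ converges locally uniformly in $D_{\rho'}$ to a holomorphic function $\tilde g$.

The difference $g-\tilde g$ is orthogonal to all polynomials. By Runge's theorem it is also a uniform limit of polynomials on $E$. It therefore vanishes on the infinite compact set $\operatorname{supp}\mu$, and hence throughout $D_{\rho(g)}$. Thus $\rho'=\rho(g)$, and the series represents $g$ in $D_{\rho(g)}$.

For $K$ as in (ii), the numbers $b_k=|[g]_k|\,\|p_k\|_K$ have rate at most $\beta=\|\varphi\|_K/\rho(g)$. We have

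$$
\|T_ng\|_K\le\sum_{k\ge n}b_k\quad\text{if }\beta<1,
\qquad
\|T_ng\|_K\le\|g\|_K+\sum_{k<n}b_k\quad\text{if }\beta\ge1 .
$$

In both cases, comparison with a geometric series gives $\operatorname{rate}\|T_ng\|_K\le\beta$.

For the statements involving $q_n$, expand $q_n$ in monomials and apply the above to $g,zg,\dots,z^Mg$, using $\rho(z^jg)\ge\rho(g)$. ∎

**Lemma 2.** *There are at most $M$ system poles, counted with their orders.*

*Proof.* Since $\dim V\le M$, it suffices to show that $(\xi,t)$-functions belonging to distinct pairs $(\xi,t)$ are linearly independent. Among the pairs occurring in a nontrivial combination, choose $\xi$ with $\varphi(\xi)$ least, and then the largest $t$ for this $\xi$. All terms are meromorphic near $\overline D_{\varphi(\xi)}$. The chosen term has a pole of order $t$ at $\xi$, and the others have at most poles of lower order there. So the combination is not zero. ∎

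## 3. The inverse statement and the sharpness of the rate

Assume (b). Since $Q_n\to Q$, we have $\deg Q_n=M$ for large $n$, and $Q$ is monic. We prove that (a) holds, that $Q=Q_*$, and that $\theta_*\le\theta$.

**Step 1. Every entire function $g\in V$ is a polynomial.**

Put $e_k=\|T_kg\|_{L^2(\mu)}$ and $C=\sup_n\|Q_n\|_E<\infty$. Let $k$ be large and $n=k+M$. Comparing leading coefficients and applying the Cauchy–Schwarz inequality, we get

$$
\gamma_k:=\kappa_k/\kappa_{k+M}=[Q_np_k]_n\le C .
$$

Since $\deg(Q_nS_kg)<n$ and $T_kg=[g]_kp_k+T_{k+1}g$, condition (2) reads

$$
0=\gamma_k[g]_k+[Q_nT_{k+1}g]_n .
$$

Hence $\gamma_k|[g]_k|\le Ce_{k+1}$, and so

$$
\gamma_ke_k\le\gamma_k|[g]_k|+\gamma_ke_{k+1}\le 2Ce_{k+1}.
$$

This says that the nonnegative sequence

$$
y_k=(2C)^k\,\kappa_k\kappa_{k+1}\cdots\kappa_{k+M-1}\,e_k
$$

is eventually nondecreasing.

On the other hand, $\operatorname{rate}e_k=0$ by Lemma 1(ii) with $K=E$. Also, $\kappa_k\le\max_{|z|=1}|p_k(z)|$ has finite rate by (5). Thus $y_k\to0$, which forces $e_k=0$ for large $k$. Then $g=S_kg$ on $\operatorname{supp}\mu$, and hence everywhere.

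**Step 2. We have $\dim V=M$, and $\rho(g)<\infty$ for every nonzero $g\in V$.**

If either claim fails, then by Step 1 the space $V$ is spanned by a polynomial $p$, possibly zero, together with $M-1$ other functions. For large $n$, the condition $[qp]_n=0$ in (2) holds automatically. The remaining $M-1$ conditions have a monic solution of degree at most $M-1$. This is impossible, because the unique denominator has degree $M$.

**Step 3. Multiplication by $Q$ enlarges the domain of holomorphy by a fixed factor.**

Fix a real number $\lambda>1$ with $\lambda\theta\le1$. For $g\in V$, (2) gives $[Qg]_n=[(Q-Q_n)g]_n$. By Lemma 1(i), $1/\rho(Qg)\le\theta/\rho(g)$. Therefore

$$
\rho(Qg)\ge\lambda\rho(g)\qquad(g\in V). \tag{6}
$$

**Step 4. The dimension count.**

Take any $r_0\in(1/\lambda,1]$. For $k\ge0$ put

$$
r_k=r_0\lambda^k,\qquad
V_k=\{g\in V:\rho(g)\ge r_k\},\qquad
A_k=\{z\notin E:\ r_k\le\varphi(z)<r_{k+1}\}.
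$$

The subspaces $V_k$ decrease from $V_0=V$. By Step 2 their intersection is $\{0\}$, so $V_k=\{0\}$ for large $k$.

Let $W_k$ be the span of the fractions $(z-\xi)^{-t}$, where $\xi\in A_k$ is a zero of $Q$ and $t$ runs from $1$ to its multiplicity. The annuli $A_k$ partition $\mathbb C\setminus E$. Hence $\sum_k\dim W_k$ is the number of zeros of $Q$ outside $E$, counted with multiplicity.

Let $g\in V_k$. By (6), $Qg$ is holomorphic in $D_{r_{k+1}}$, so $g=(Qg)/Q$ is meromorphic there. It has no pole where $\varphi<\rho(g)$, so all its poles in $D_{r_{k+1}}$ lie in $A_k$. The sum $\pi_kg$ of its principal parts at these poles therefore belongs to $W_k$.

This defines a linear map $\pi_k:V_k\to W_k$ with kernel $V_{k+1}$. Consequently

$$
M=\sum_{k\ge0}(\dim V_k-\dim V_{k+1})=\sum_{k\ge0}\operatorname{rank}\pi_k\le\sum_{k\ge0}\dim W_k\le M. \tag{7}
$$

Equality holds throughout. So $Q$ has no zeros on $E$, and **every $\pi_k$ is onto, for every choice of $r_0$.**

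Now let $\xi$ be a zero of $Q$ of multiplicity $\nu$. Choose $r_0$ so that $r_k=\varphi(\xi)$ for some $k$. Since $\pi_k$ is onto, for each $t=1,\dots,\nu$ there is a $g\in V$ such that

$$
g-(z-\xi)^{-t}\quad\text{is holomorphic in }D_{\lambda\varphi(\xi)} .
$$

Thus $\xi$ is a system pole with $\tau(\xi)\ge\nu$ and $\rho_{\xi,\nu}\ge\lambda\varphi(\xi)$.

The multiplicities $\nu$ add up to $M$. By Lemma 2, $\tau(\xi)=\nu$ for each zero, and there are no other system poles. This proves (a), $Q=Q_*$, and $\theta_*\le1/\lambda$. Taking $\lambda=1/\theta$, or letting $\lambda\to\infty$ if $\theta=0$, gives $\theta_*\le\theta$.

## 4. The direct statement

**Lemma 3.** *Let $(q_n)$ be a bounded sequence of polynomials, with $q_n$ solving (2) at index $n$. If $\xi\in\mathcal P$ and $0\le j<t\le\tau(\xi)$, then*

$$
\operatorname{rate}q_n^{(j)}(\xi)\le\varphi(\xi)/\rho_{\xi,t}.
$$

*Proof.* For each $l=1,\dots,t$ there is a $(\xi,l)$-function holomorphic in $D_{\rho_{\xi,t}}\setminus\{\xi\}$. Their principal parts form a triangular system. So for each $j<t$, the space $V$ contains a function

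$$
(z-\xi)^{-j-1}+h_j\qquad\text{with }\rho(h_j)\ge\rho_{\xi,t}.
$$

Let $n\ge M$ and $w\notin E$. The quotient $(q_n(w)-q_n(z))/(w-z)$ is a polynomial in $z$ of degree less than $n$, so it is orthogonal to $p_n$. Hence

$$
q_n(w)s_n(w)=\int\frac{q_n(z)\overline{p_n(z)}}{w-z}\,d\mu(z).
$$

Differentiating $j$ times at $w=\xi$ and using (2), we obtain

$$
(q_ns_n)^{(j)}(\xi)=-j!\,\big[q_n\cdot(z-\xi)^{-j-1}\big]_n=j!\,[q_nh_j]_n\qquad(j<t). \tag{8}
$$

By Lemma 1(i), these numbers have rate at most $1/\rho_{\xi,t}$.

Let $B\subset\mathbb C\setminus E$ be a closed disk centered at $\xi$. By (1), $s_n$ has no zeros on $B$ for large $n$, and $\operatorname{rate}\|1/s_n\|_B\le\|\varphi\|_B$. Applying Cauchy's estimates and then shrinking $B$, we get

$$
\operatorname{rate}\,(1/s_n)^{(l)}(\xi)\le\varphi(\xi)\qquad\text{for every }l\ge0 .
$$

The lemma follows from Leibniz's rule for $q_n=(q_ns_n)\cdot(1/s_n)$. ∎

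Now assume (a), so that $\deg Q_*=M$. For each $n$, take a nonzero solution $q_n$ of (2) of least degree, normalized by $\|q_n\|=1$. Write

$$
q_n=c_nQ_*+u_n,\qquad c_n\in\mathbb C,\quad\deg u_n<M .
$$

By Hermite interpolation, $u_n$ is a fixed linear function of the $M$ numbers $u_n^{(j)}(\xi)=q_n^{(j)}(\xi)$, where $\xi\in\mathcal P$ and $0\le j<\tau(\xi)$. Lemma 3 gives $\operatorname{rate}\|u_n\|\le\theta_*<1$. In particular, $|c_n|\to1/\|Q_*\|>0$.

For large $n$, the least degree of a nonzero solution is therefore $M$. The monic solution is then unique, since the difference of two distinct ones would have smaller degree. It satisfies $Q_n-Q_*=u_n/c_n$. This proves (b), with $Q=Q_*$ and $\theta\le\theta_*$.

Together with Section 3, this shows that (a) and (b) are equivalent, and that they imply $Q=Q_*$ and $\theta=\theta_*$.

## 5. The error of the approximants

Assume (a) and (b), and let $K\subset D_{\rho_i^*}\setminus\mathcal P$ be compact. We have

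$$
F_i-R_{n,i}=T_n(Q_nF_i)/Q_n .
$$

On $K$, the polynomials $Q_n$ converge uniformly to $Q_*$, which has no zeros there. So it suffices to show that $\operatorname{rate}\|T_n(Q_nF_i)\|_K\le\|\varphi\|_K/\rho_i^*$.

Subtract from $F_i$ its principal parts in $D_{\rho_i^*}$. This writes $F_i$ as a function $h$ with $\rho(h)\ge\rho_i^*$ plus a linear combination of fractions $(z-\xi)^{-t}$. By the definition of $\rho_i^*$, each fraction has $\xi\in\mathcal P$, $t\le\tau(\xi)$ and $\rho_{\xi,t}\ge\rho_i^*$.

For $T_n(Q_nh)$, the required bound is Lemma 1(ii). For a fraction, expand $Q_n$ in powers of $z-\xi$. Since $T_n$ annihilates polynomials of degree less than $n$, for $n\ge M$ we get

$$
T_n\big(Q_n\cdot(z-\xi)^{-t}\big)=\sum_{j=0}^{t-1}\frac{Q_n^{(j)}(\xi)}{j!}\;T_n\big((z-\xi)^{j-t}\big). \tag{9}
$$

Here $\rho((z-\xi)^{j-t})=\varphi(\xi)$ and $\xi\notin K$. By Lemma 3 and Lemma 1(ii), the norm on $K$ of each term has rate at most

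$$
\frac{\varphi(\xi)}{\rho_i^*}\cdot\frac{\|\varphi\|_K}{\varphi(\xi)}=\frac{\|\varphi\|_K}{\rho_i^*}.
$$

This proves (3) and completes the proof of the theorem. ∎

## 6. A measure not covered before

This section is not needed for the proof. It shows that (1) does not imply (4).

Let $E=[-2,2]$. Put $a_n=1/j$ if $n=2^j$ with $j\ge1$, and $a_n=1$ otherwise. By Favard's theorem, the recurrence

$$
xp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad p_{-1}=0,\quad p_0=1,
$$

defines the orthonormal polynomials of a probability measure $\mu$. Its Jacobi matrix has norm at most $2$ and agrees with the free Jacobi matrix on arbitrarily long blocks. By Weyl's criterion, $\operatorname{supp}\mu=E$.

We have $\kappa_n=(a_1\cdots a_n)^{-1}=\lfloor\log_2n\rfloor!$, so $\kappa_n^{1/n}\to1=1/\operatorname{cap}(E)$. For a measure whose support is an interval $E$, the limit $\kappa_n^{1/n}\to1/\operatorname{cap}(E)$ is equivalent to the first limit in (1) [9, Theorem 3.1.1]. As noted in [1], the second limit then follows from

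$$
p_n(w)s_n(w)=\int\frac{p_n(x)^2\,d\mu(x)}{w-x}.
$$

Indeed, the Cauchy transforms of probability measures on an interval are uniformly bounded above and away from zero on compact sets outside the interval.

So (1) holds. But for $n=2^j\ge M$,

$$
\kappa_{n-M}/\kappa_n=a_{n-M+1}\cdots a_n\le1/j .
$$

Hence (4) fails for every $M\ge1$.

## References

1. N. Bosuwan and G. López Lagomasino, *Determining system poles using row sequences of orthogonal Hermite–Padé approximants*, J. Approx. Theory 231 (2018), 15–40; arXiv:1606.07920. Numbering and comparisons refer to the arXiv text.
2. N. Bosuwan and G. López Lagomasino, *Direct and inverse results on row sequences of simultaneous Padé–Faber approximants*, arXiv:1801.03004.
3. N. Bosuwan, G. López Lagomasino and Y. Zaldivar Gerpe, *Direct and inverse results for multipoint Hermite–Padé approximants*, arXiv:1810.07061.
4. J. Cacoq, B. de la Calle Ysern and G. López Lagomasino, *Direct and inverse results on row sequences of Hermite–Padé approximants*, Constr. Approx. 38 (2013), 133–160.
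5. A. A. Gonchar, *Poles of rows of the Padé table and meromorphic continuation of functions*, Math. USSR-Sb. 43 (1982), 527–546.
6. P. R. Graves-Morris and E. B. Saff, *A de Montessus theorem for vector valued rational interpolants*, Lecture Notes in Math. 1105, Springer, 1984, 227–242.
7. G. López Lagomasino and Y. Zaldivar Gerpe, *Higher order recurrences and row sequences of Hermite–Padé approximation*, arXiv:1801.02650.
8. R. de Montessus de Ballore, *Sur les fractions continues algébriques*, Bull. Soc. Math. France 30 (1902), 28–36.
9. H. Stahl and V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
10. S. P. Suetin, *Inverse theorems on generalized Padé approximants*, Math. USSR-Sb. 37 (1980), 581–597.
11. A. Supuang and N. Bosuwan, *Rate of system pole detection using Hermite–Padé approximants to polynomial expansions*, Dolomites Res. Notes Approx. 19 (2026), 116–126.
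12. M. Wajasat and N. Bosuwan, *Convergence in Hausdorff content of generalized simultaneous Padé approximants*, Thai J. Math., Special Issue (2020), 1–23.
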